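# A short proof of the Miebach–Oeljeklaus theorem on proper ℝ-actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ℝ act properly by biholomorphisms on a simply connected bounded domain of holomorphy $D\subset\mathbb C^2$. Miebach and Oeljeklaus proved that $D/\mathbb Z$ is biholomorphic to a domain of holomorphy in $\mathbb C^2$. We give a short proof that uses only textbook results. The central step, properness of the complexified flow, comes from the Noetherian property of the ring of holomorphic germs and holds in every dimension.

## 1. Introduction

**Theorem 1** (Miebach–Oeljeklaus [MO]). *Let $D\subset\mathbb C^2$ be a simply connected bounded domain of holomorphy on which $\mathbb R$ acts properly by holomorphic transformations. Then $D/\mathbb Z$ is Stein. Moreover, it is biholomorphic to a domain of holomorphy in $\mathbb C^2$.*

**Earlier proofs.** The main difficulty is to show that the orbits of the complexified flow form a Hausdorff space.

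The proof in [MO] starts from the existence of the universal globalization $D^*$ [HI] and from its Hausdorff property [IST]. A moment map for the Bergman metric gives local properness. Inseparable orbits are excluded by Radó's theorem and computations on a family of model surfaces. The conclusion then uses Siu's theorem on the Serre problem [S], its application to globalizations [CIT], and the Docquier–Grauert theorem [DG].

Recently Ganguly [G, Theorem 5.7] proved the properness step for proper $\mathbb R^{n-1}$-actions on Stein $n$-manifolds with a Bergman metric or a complete negative Kähler–Einstein metric. That proof first shows, through moment maps, that the globalization is Hausdorff. It then uses ratios of Fourier transforms of squares of $L^2$ holomorphic forms. Both properness theorems concern complex orbits of codimension one.

**What is new.** We prove properness directly on $D$ (Proposition 2). We use the same kind of Fourier integrals as [G], which are continuous analogues of Poincaré series. The simplification comes from three observations.

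1. The integrals generate a finitely generated ideal of germs, although their frequencies fill an open set. In a few lines, this bounds the imaginary time needed to flow between two compact sets.
2. Their quotients make the real flow unitary. The convexity argument familiar from tube domains (compare [K]) then shows that orbits cannot break in the limit.
3. They induce quadratic differentials on the orbit space, which therefore is not $\mathbb P^1$.

The proof needs no globalization, invariant metric, moment map, model surface or result on the Serre problem. Proposition 2 also has no restriction on the codimension of the orbits. To my knowledge it is new for $n\ge3$. I make no claim that $D/\mathbb Z$ is Stein in those dimensions.

Sections 2 and 3 contain the whole proof of Theorem 1. The appendix recovers the auxiliary theorem of [MO] on abstract Stein surfaces, which our proof does not need.

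**Tools.** Besides elementary function theory, ordinary differential equations and injectivity of the Fourier transform, we use the following classical facts (see [GR], [H], [Fr]).

* **(A)** The ring $\mathcal O_y$ of holomorphic germs at a point is Noetherian.
* **(B)** Let $U\not\cong\mathbb C^n$ be a connected Stein manifold and let $F:U\to\mathbb C^n$ be locally biholomorphic. Let $\delta(p)$ be the radius of the largest ball about $F(p)$ on which $F$ has an inverse branch sending $F(p)$ to $p$. Then $-\log\delta$ is finite, continuous and plurisubharmonic.
* **(C)** A simply connected Riemann surface is the disc, $\mathbb C$ or $\mathbb P^1$. In each case $H^1(\cdot,\mathcal O)=0$.
* **(D)** A domain in $\mathbb C^n$ is a domain of holomorphy if and only if it is Stein, and if and only if it has a continuous plurisubharmonic exhaustion.

## 2. The complex flow is proper

In this section $D\subset\mathbb C^n$ is any bounded domain of holomorphy with a proper action $(\varphi_t)_{t\in\mathbb R}$ by biholomorphisms.

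Let $\xi$ be the holomorphic vector field generating the action, and let $\psi_b$ be the maximal local flow of $i\xi$. The two flows commute. Put
$$(a+ib)\cdot p=\varphi_a(\psi_b(p)).$$
This defines a holomorphic map on an open set $\Omega=\{(s,p):s\in\Sigma_p\}\subset\mathbb C\times D$. Here $\Sigma_p\supset\mathbb R$ is an open horizontal strip, possibly of infinite width. For $s\in\Sigma_p$ we have
$$\Sigma_{s\cdot p}=\Sigma_p-s,\qquad t\cdot(s\cdot p)=(t+s)\cdot p.$$
The sets $\Sigma_p\cdot p$, called *orbits*, are therefore path connected and partition $D$. Let $J(s,p)\ne0$ be the complex Jacobian determinant of $p\mapsto s\cdot p$.

**Proposition 2.** *Suppose that $x_k\to x$ and $y_k=s_k\cdot x_k\to y$ in $D$. Then a subsequence of $(s_k)$ converges to some $s\in\Sigma_x$, and hence $y=s\cdot x$.*

### Fourier integrals

Let $K\subset D$ be compact. By properness, $E=\{t\in\mathbb R:\varphi_t(K)\cap K\neq\emptyset\}$ is compact. For each $p\in D$, the set $\{t:p\in\varphi_t(K)\}$ lies in a translate of $E$. Fubini's theorem gives
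$$\int_{\mathbb R}\int_K|J(t,p)|^2\,dV(p)\,dt=\int_{\mathbb R}\operatorname{vol}\varphi_t(K)\,dt\le |E|\operatorname{vol}D<\infty. \tag{1}$$
By the mean value inequality, $|J(t,p)|^2$ has a majorant integrable in $t$, locally uniformly in $p$. For a bounded holomorphic function $f$ on $D$ and $\lambda\in\mathbb R$, we can therefore define
$$\theta^f_\lambda(p)=\int_{\mathbb R}e^{-i\lambda t}f(t\cdot p)\,J(t,p)^2\,dt,\qquad \theta_\lambda:=\theta^1_\lambda .$$
These functions are holomorphic in $p$ and continuous in $\lambda$. By Cauchy's estimates, they may be differentiated in $p$ under the integral sign.

The chain rule $J(t,s\cdot p)J(s,p)=J(t+s,p)$ gives
$$\theta^f_\lambda(s\cdot p)\,J(s,p)^2=e^{i\lambda s}\,\theta^f_\lambda(p) \tag{2}$$
for real $s$. By the identity theorem, (2) holds for all $s\in\Sigma_p$.

Since $J(0,p)=1$, the Fourier transform $\lambda\mapsto\theta_\lambda(p)$ is not identically zero. Thus
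$$I_p=\{\lambda\in\mathbb R:\theta_\lambda(p)\ne0\}$$
is nonempty and open for every $p\in D$.

### Proof of Proposition 2

Write $s_k=a_k+ib_k$ and $J_k=J(s_k,x_k)$. After passing to a subsequence and reversing time if necessary, we may assume that $b_k\ge0$.

**Step 1: $(b_k)$ is bounded.** Consider the ideal of $\mathcal O_y$ generated by the germs at $y$ of the $\theta_\lambda$ with $\lambda\in I_x$. By (A), finitely many of them, say $\theta_{\lambda_1},\dots,\theta_{\lambda_m}$, generate it. Since $I_x$ is open, it contains a number $\lambda$ smaller than all the $\lambda_j$. Near $y$ we have $|\theta_\lambda|\le C\sum_j|\theta_{\lambda_j}|$. Evaluate this at $y_k$, multiply by $|J_k|^2e^{\lambda b_k}$, and use (2):
$$|\theta_\lambda(x_k)|\le C\sum_j e^{-(\lambda_j-\lambda)b_k}\,|\theta_{\lambda_j}(x_k)|.$$
If a subsequence of $(b_k)$ tended to $+\infty$, we would get $\theta_\lambda(x)=0$, contrary to $\lambda\in I_x$.

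We may thus assume that $b_k\to b$. The points $i(b-b_k)\cdot y_k$ are defined for large $k$ and tend to $y$. Replacing $y_k$ by them, we may assume that $b_k=b$ for all $k$.

The sequence $(J_k)$ is now bounded too, by (2) with $f=1$ and any $\lambda\in I_y$.

**Step 2: linearizing the flow.** Fix $\mu\in I_x$. We claim that the differentials at $x$ of the quotients $\theta^f_\lambda/\theta_\mu$ span the cotangent space.

Suppose they all annihilate a vector $v$. Then $\partial_v\theta^f_\lambda(x)=c\,\theta^f_\lambda(x)$ for all $f$ and $\lambda$, where $c=\partial_v\theta_\mu(x)/\theta_\mu(x)$. By injectivity of the Fourier transform, the integrands satisfy the same relation for every $t$. At $t=0$ it reads $\partial_vf(x)=cf(x)$. Taking $f=1$ gives $c=0$, and taking the coordinate functions then gives $v=0$. This proves the claim.

Choose $n$ quotients $F_j=\theta^{f_j}_{\nu_j}/\theta_\mu$ such that $F=(F_1,\dots,F_n)$ has $\det F'(x)\neq0$. By (2),
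$$F(s\cdot p)=A_sF(p),\qquad A_s=\operatorname{diag}\big(e^{i(\nu_j-\mu)s}\big). \tag{3}$$
The function $h=\theta_\mu^{2n+1}\det F'$ extends holomorphically to $D$ and vanishes wherever $\theta_\mu$ does. So $U=\{h\neq0\}$ is a bounded domain of holomorphy containing $x$, and $F:U\to\mathbb C^n$ is locally biholomorphic.

By (2) and the derivative of (3), there is a real number $\kappa$ such that
$$h(s\cdot p)\,J(s,p)^{4n+3}=e^{i\kappa s}h(p).$$
Hence $U$ is a union of orbits. Moreover, $|h(y_k)|=e^{-\kappa b}|h(x_k)|/|J_k|^{4n+3}$ stays away from $0$ for large $k$, because $(J_k)$ is bounded. Thus $y\in U$.

**Step 3: $ib\in\Sigma_x$.** Let $\delta$ be the function given by (B) for $F:U\to\mathbb C^n$. It is $\mathbb R$-invariant, since $A_s$ is unitary for real $s$. For large $k$, the subharmonic function $s\mapsto-\log\delta(s\cdot x_k)$ therefore depends only on $\operatorname{Im}s$, and so it is convex in $\operatorname{Im}s$. Since $x,y\in U$, there is an $r>0$ such that, for large $k$,
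$$\delta(i\tau\cdot x_k)\ge\min\{\delta(x_k),\delta(y_k)\}\ge r\qquad(0\le\tau\le b).$$

Suppose that the integral curve $\tau\mapsto i\tau\cdot x$ ceases to exist at a time $\tau_1\in(0,b]$. Letting $k\to\infty$ gives $\delta(i\tau\cdot x)\ge r$ for $0\le\tau<\tau_1$. Choose $\tau_0\in[0,\tau_1)$ so close to $\tau_1$ that the arc
$$A_{i\tau}F(x),\qquad \tau_0\le\tau\le\tau_1,$$
lies in the open ball of radius $r$ about its initial point. Lift this arc by the inverse branch of $F$ through $i\tau_0\cdot x$. By (3), the lift is an integral curve of $i\xi$. It continues our curve to time $\tau_1$, a contradiction.

Thus $ib\in\Sigma_x$, and $ib\cdot x_k\to ib\cdot x$. Since $\varphi_{a_k}(ib\cdot x_k)=y_k\to y$ and the real action is proper, a subsequence of $(a_k)$ converges. ∎

## 3. Proof of Theorem 1

Now let $n=2$ and let $D$ be simply connected. Let $\pi:D\to S$ be the projection onto the set of orbits, with the quotient topology. As in [MO], we straighten the flow over $S$.

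**(a) $S$ is a simply connected Riemann surface.** If $s\cdot x=x$, then $(ks)\cdot x=x$ for all $k\in\mathbb N$, so $s=0$ by Proposition 2. Thus the complex flow is free. In particular $\xi$ has no zeros.

Let $N$ be a small holomorphic disc through $x$ transverse to $\xi$. For some $\varepsilon>0$, the map $(s,p)\mapsto s\cdot p$ is injective on $\{|s|<\varepsilon\}\times N$. After shrinking, $N$ meets each orbit at most once. Otherwise there would be distinct points $p_k$ and $s_k\cdot p_k$ in $N$, both tending to $x$, necessarily with $|s_k|\ge\varepsilon$. Proposition 2 would then give $s\neq0$ with $s\cdot x=x$.

Call such a disc a *slice*. For a slice $N$, the map $(s,p)\mapsto s\cdot p$ is injective on $\Omega\cap(\mathbb C\times N)$. It is therefore biholomorphic onto an open union of orbits $D_N$. Write its inverse as
$$(T_N,p_N):D_N\to\mathbb C\times N.$$
The maps $\pi|_N$ are homeomorphisms onto open subsets of $S$, and the transition maps $p_{N'}|_{N\cap D_{N'}}$ are holomorphic.

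If $\pi(x)$ and $\pi(y)$ have no disjoint neighbourhoods, there are sequences $x_k\to x$ and $y_k\to y$ with $\pi(x_k)=\pi(y_k)$. Proposition 2 gives $\pi(x)=\pi(y)$. So $S$ is Hausdorff, and hence is a connected Riemann surface.

Given a loop in $S$, cut it into arcs lying in charts, lift each arc to its slice, and join consecutive endpoints inside orbits. The resulting loop in $D$ is null-homotopic and projects to the given loop with pauses inserted. Hence $S$ is simply connected.

**(b) $D$ embeds in $\mathbb C\times S$.** We have $T_N(s\cdot p)=T_N(p)+s$. The differences $T_N-T_{N'}$ are therefore constant on orbits and define a holomorphic cocycle on $S$. By (C), there are $g_N\in\mathcal O(\pi(N))$ such that the functions $T_N-g_N\circ\pi$ agree on overlaps. They define $T\in\mathcal O(D)$ with
$$T(s\cdot p)=T(p)+s.$$
The map $(T,\pi)$ is injective, so it is biholomorphic onto a domain $G\subset\mathbb C\times S$. On $G$ the flow is $(\zeta,w)\mapsto(\zeta+s,w)$.

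**(c) $S$ is not $\mathbb P^1$.** Choose $\lambda$ with $\theta_\lambda\not\equiv0$. By (2), the tensor
$$e^{-i\lambda T}\,\theta_\lambda\,(dz_1\wedge dz_2)^{\otimes2}$$
is invariant under the complex flow. For a local coordinate $w$ on $S$, it therefore has the form $q(w)(dT\wedge dw)^{\otimes2}$. The expressions $q(w)\,dw^2$ define a nonzero holomorphic quadratic differential on $S$. There is none on $\mathbb P^1$. By (C), $S$ is the disc or $\mathbb C$, so $G\subset\mathbb C^2$.

**(d) The quotient.** The map $(\zeta,w)\mapsto(e^{2\pi i\zeta},w)$ identifies $D/\mathbb Z\cong G/\mathbb Z$ with a domain $G'\subset\mathbb C^2$. By (B), applied to the inclusion $G\subset\mathbb C^2$, the function
$$\rho(\zeta,w)=\frac1{\operatorname{dist}((\zeta,w),\partial G)}+(\operatorname{Im}\zeta)^2+|w|^2$$
is continuous and plurisubharmonic on $G$. It is independent of $\operatorname{Re}\zeta$, and the sets $\{\rho\le c,\ 0\le\operatorname{Re}\zeta\le1\}$ are compact. So $\rho$ descends to a plurisubharmonic exhaustion of $G'$. By (D), $G'$ is a domain of holomorphy and is Stein. ∎

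**Remark.** The normal form of [MO] follows as well. The fibres of $G\to S$ are strips, so $G=\{u(w)<\operatorname{Im}\zeta<o(w)\}$. Kiselman's minimum principle [K] says that on such a pseudoconvex domain, the fibrewise infimum of a plurisubharmonic function independent of $\operatorname{Re}\zeta$ is subharmonic, with $-\infty$ allowed. Applied to $\pm\operatorname{Im}\zeta$, it shows that $u$ and $-o$ are subharmonic.

## Appendix. Abstract Stein manifolds

This appendix is not used above. The next statement contains the auxiliary theorem of [MO]. In the Bergman case it drops their assumptions $\dim X=2$ and $H^1(X,\mathbb R)=0$.

**Theorem 3.** *Let $\mathbb R$ act properly by biholomorphisms on a connected Stein manifold $X$. Suppose that $X$ admits the Bergman metric or is a taut surface. Then the universal globalization $X^*$ is a principal $\mathbb C$-bundle over a Hausdorff complex manifold $S$. In particular, $X^*$ is Hausdorff and $\mathbb C$ acts properly on it. If $X$ is a simply connected surface, then $S$ is simply connected and the bundle is trivial.*

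*Proof.* It suffices to prove Proposition 2 for $X$. Indeed, Section 3(a), with slices of dimension $\dim X-1$, then constructs $S$. The cocycle $T_N-T_{N'}$ defines a principal $\mathbb C$-bundle $X^*\to S$, and the maps $(T_N,\pi)$ embed $X$ in it, with one strip in each fibre. If $f$ is an $\mathbb R$-equivariant holomorphic map from $X$ to a $\mathbb C$-manifold, then $(-s)\cdot f(s\cdot p)$ is holomorphic in $s\in\Sigma_p$ and independent of $\operatorname{Re}s$, hence constant. So $f(s\cdot p):=s\cdot f(p)$ extends $f$ to $X^*$, which is the universal property. The last assertion follows as in Section 3(a) and (b).

*The Bergman case.* By hypothesis, some $L^2$ holomorphic $n$-form $\beta$ has $\beta(x)\neq0$, and the differentials $d(\alpha/\beta)(x)$ span the cotangent space as $\alpha$ runs through all such forms. For $f=\alpha/\beta$ put
$$\theta^f_\lambda=\int_{\mathbb R}e^{-i\lambda t}\varphi_t^*(\alpha\otimes\beta)\,dt\in H^0(X,K_X^{\otimes2}).$$
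Convergence follows as in (1), with $\|\alpha\|\|\beta\|$ in place of $\operatorname{vol}D$. Steps 1–3 apply, with values and the $J_k$ computed in fixed charts at $x$ and $y$, and with two adjustments. To bound $J_k$, use the integrals built from a form that does not vanish at $y$. Also, $h$ is now a section of $K_X^{\otimes(4n+3)}$. The set $U=\{h\ne0\}$ is Stein, as the complement of a hypersurface in a Stein manifold [DG]. It is not $\mathbb C^n$, because it carries the nonzero $L^2$ form $\beta$.

*The taut case.* Write $\Sigma_p=\{u(p)<\operatorname{Im}s<o(p)\}$. Since $X$ is Stein, $u$ and $-o$ are plurisubharmonic, with $-\infty$ allowed [F]. As observed in [MO], they are continuous as extended real functions. Indeed, if $p_k\to p$, tautness shows that an open strip about $\mathbb R$ contained in every $\Sigma_{p_k}$ is contained in $\Sigma_p$. The width $\ell=o-u$ is constant on orbits. No $\Sigma_p$ equals $\mathbb C$, because a taut manifold contains no nonconstant entire curve.

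In the situation of Proposition 2, we may assume that $b_k\to b\in[0,\infty]$. If $b<\infty$, then $o(x)=o(y)+b>b$. So $ib\in\Sigma_x$, and we finish as at the end of Step 3. If $b=\infty$, then $o(x)=\infty$ and $u(y)=-\infty$, so $u(x)$ and $o(y)$ are finite. Thus Proposition 2 already holds whenever $\ell(x)<\infty$ or $x=y$. The case $x=y$ suffices to construct slices and the functions $T_N$.

It remains to exclude $b=\infty$. Take slices $N\ni x$ and $N'\ni y$. Moving $x_k$ and $y_k$ by times tending to $0$, we may assume that $x_k\in N$ and $y_k\in N'$. For large $k$,
$$\ell(x_k)=\ell(y_k)=o(y_k)+b_k-u(x_k)<\infty.$$
So $P=\{\ell=\infty\}$ meets both slices in closed polar sets. A closed polar subset of a disc misses almost every concentric circle, has connected complement, and is removable for bounded holomorphic functions [R].

Choose a circle about $y$ in $N'$ that misses $P$, and a number $M$ exceeding $\ell$ on that circle. The component $V'$ of $N'\cap\{\ell>M\}$ containing $y$ is relatively compact in $N'$. Let $V\subset N$ be a disc about $x$ on which $\ell>M$ and $u$ is bounded.

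The set $W$ of points of $V\setminus P$ whose orbits meet $V'$ is open and contains $x_k$ for large $k$. It is also closed in $V\setminus P$. To see this, let $p_j\in W$ tend to $p\in V\setminus P$. The corresponding points of $V'$ accumulate at some $q\in\overline{V'}$. Since $\ell(q)=\ell(p)>M$, we have $q\in V'$. Since $\ell(p)<\infty$, the point $q$ lies on the orbit of $p$.

Hence $W=V\setminus P$, and $\sigma=-T_{N'}$ is holomorphic on $V\setminus P$. As $\sigma(p)\in\Sigma_p$, its imaginary part is bounded below. By a Cayley transform, removability and the maximum principle, $\sigma$ extends holomorphically to $V$. This contradicts $\sigma(x_k)=s_k\to\infty$. ∎
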